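\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{no}[thm]{Standing notation}
\newtheorem{que}[thm]{Question}
\newtheorem{step}{Step}
\newtheorem*{note}{Note}

\newcommand{\cls}{\operatorname{cls}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cU}{\mathscr{U}}

\begin{document}
\begin{frontmatter}
\title{Distality without minimality: the non-existence of a structure theorem
for distal semigroup actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
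Let $T$ be a countable semigroup with a dense homomorphic image in an infinite
compact metrizable group $W$. We construct a distal semiflow $(T,X)$ on a compact
metric space, all of whose orbit closures are isomorphic to the rotation $(T,W)$,
which is not a factor of any transfinite tower of equicontinuous and proximal
extensions. Thus Furstenberg's structure theorem fails without minimality, even up
to extension and even for a single homeomorphism. Larger classes of building
blocks do not help: for each countable ordinal $\beta$ the example can be chosen
to exclude all steps whose $\beta$-th relative regionally proximal relation is
proximal, and a second example also excludes fibrewise equicontinuous steps. As
applications, we show that no analytic class of distal extensions generates all
metrizable distal flows of such a group, and we determine the countable semigroups
whose distal semiflows are all factors of towers.
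\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec1}

Let $T$ be a countable discrete semigroup with identity $e$. By a \textit{semiflow}
$(T,X)$ we mean an action of $T$ by continuous maps on a non-empty compact
Hausdorff space $X$, with $e$ acting as the identity. It is a \textit{flow} when
$T$ is a group. A pair of points is \textit{proximal} if its orbit closure meets
the diagonal, and $(T,X)$ is \textit{distal} if only the diagonal pairs are proximal.

\begin{no}
We write $\cU_X$ for the uniform structure of $X$, $\varDelta_X$ for its diagonal,
and $P(X)$ for the set of proximal pairs. An \textit{extension}
$\varphi\colon Y\to Y'$ is a continuous equivariant surjection, and
$R_\varphi=\{(y_1,y_2)\,|\,\varphi y_1=\varphi y_2\}$. A set $A$ is
\textit{invariant} if $TA\subseteq A$. We put $\mathbb N=\{1,2,\dotsc\}$.
\end{no}

The central fact about distality is the theorem of Furstenberg \cite{F63}, freed
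from countability assumptions by Ellis \cite{E78}: every \emph{minimal} distal flow
is reached from the one-point flow by a transfinite tower of equicontinuous
extensions. Auslander and Dai proved that a distal semiflow is invertible and
generates a distal flow \cite[Theorem~1.13]{AD}, and they carried Furstenberg's
theorem over to minimal distal semiflows \cite[Theorem~6.14]{AD}. Edeko and
Kreidler developed the theory of a single isometric extension beyond the minimal
case \cite{EK1,EK2}.

Every distal semiflow is a disjoint union of minimal ones. So it is natural to ask
whether the towers of the separate minimal sets can be assembled into one tower,
which would describe all distal semiflows. The theory of minimal flows suggests how
generously this question should be read. In the structure theorems of Veech
\cite{V70} and of Ellis, Glasner and Shapiro \cite{EGS}, one first passes to an
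extension of the given flow, and proximal steps are admitted.

In this paper we allow both of these freedoms, together with steps far more general
than equicontinuous ones, and show that the answer is still negative. This happens
even among the distal flows whose minimal sets are all equicontinuous, that is,
the flows in which every point is almost automorphic (cf.~\cite[Theorem~7]{AGN}).

\subsection{Basic notions and a preliminary lemma}\label{sec1.1}

Let $\varphi\colon Y\to Y'$ be an extension of semiflows.

\begin{description}
\item[(a)] $\varphi$ is \textit{proximal} if $R_\varphi\subseteq P(Y)$, and
\textit{distal} if $R_\varphi\cap P(Y)=\varDelta_Y$. It is \textit{equicontinuous}
if for each $\varepsilon\in\cU_Y$ there is $\delta\in\cU_Y$ with
$T(R_\varphi\cap\delta)\subseteq\varepsilon$. It is \textit{isometric} if some
continuous invariant function on $R_\varphi$ is a metric on each fibre.

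\item[(b)] $\varphi$ is \textit{fibrewise equicontinuous} if for each fibre $Y_0$
and each $\varepsilon\in\cU_Y$ there is $\delta\in\cU_Y$ with
$T((Y_0\times Y_0)\cap\delta)\subseteq\varepsilon$. Here $\delta$ may depend on the
fibre, so that, for instance, all finite-to-one extensions are included.

\item[(c)] Define a decreasing family of closed invariant relations by
\[
Q^0_\varphi=R_\varphi,\qquad
Q^{\nu+1}_\varphi=\bigcap_{\varepsilon\in\cU_Y}\cls\,T(Q^\nu_\varphi\cap\varepsilon),
\]
taking intersections at limit ordinals. We say that $\varphi$ is \textit{of class
$\beta$} if $Q^\beta_\varphi\subseteq P(Y)$.

\item[(d)] A \textit{tower} is an inverse system of semiflows
$(Z_\alpha)_{\alpha\le\theta}$ such that $Z_0$ is a point, each \textit{step}
$Z_{\alpha+1}\to Z_\alpha$ is an extension, and $Z_\lambda$ is the inverse limit of
its predecessors for every limit ordinal $\lambda\le\theta$. The tower
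\textit{covers} $(T,X)$ if $(T,X)$ is a factor of a closed invariant subset of
$Z_\theta$.
\end{description}

The ordinal $\theta$ is arbitrary, and the $Z_\alpha$ need not be minimal,
metrizable or invertible. For flows, $Q^1_\varphi$ is the relative regionally
proximal relation; for semiflows it is the backward version of that relation
(cf.~\cite{BDGL}). Proximal extensions are of class $0$, and equicontinuous
extensions are of class $1$. The following standard category argument shows how
wide the higher classes are.

\begin{lem}\label{baire}
If $\varphi\colon Y\to Y'$ is a distal extension of metrizable flows, then
$Q^\beta_\varphi=\varDelta_Y$ for some countable ordinal $\beta$.
\end{lem}

\begin{proof}
A decreasing family of closed subsets of $Y\times Y$ stabilizes at a countable
stage. Let $R=Q^\beta_\varphi=Q^{\beta+1}_\varphi$. For every open entourage
$\varepsilon$, the set $T(R\cap\varepsilon)$ is open and dense in $R$. By Baire's
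theorem the proximal pairs are dense in $R$. Since $\varphi$ is distal,
$R=\varDelta_Y$.
\end{proof}

\subsection{Main theorem}\label{sec1.2}

\begin{thm}\label{main}
Let $T\to W$ be a homomorphism with dense image into an infinite compact metrizable
group, let $T$ act on $W$ by left translation, and let $\beta\ge1$ be a countable
ordinal. Then there are distal semiflows $(T,X_{\mathrm I})$ and
$(T,X_{\mathrm{II}})$ on compact metrizable spaces with the following properties.
\begin{enumerate}
\item[$(1)$] Every orbit closure in $X_{\mathrm I}$ is isomorphic to $(T,W)$, and
no tower with steps of class $\beta$ covers $X_{\mathrm I}$.
\item[$(2)$] Every orbit closure in $X_{\mathrm{II}}$ is an isometric extension of
$(T,W)$, and no tower each of whose steps is either of class $\beta$ or fibrewise
equicontinuous covers $X_{\mathrm{II}}$.
\end{enumerate}
\end{thm}

\begin{note}
The examples have to depend on $\beta$. Indeed, by Lemma~\ref{baire} a metrizable
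distal flow is itself a one-step tower of some countable class.
\end{note}

The case $T=\mathbb Z$, $W=\mathbb R/\mathbb Z$, $\beta=1$ deserves a separate
statement.

\begin{cor}
There is a distal homeomorphism of a compact metric space whose orbit closures are
all conjugate to one prescribed irrational rotation of the circle, and which is not
a factor of any tower of equicontinuous and proximal extensions.
\end{cor}

\subsection{Applications}\label{sec1.3}

One might hope to recover a structure theorem by finding the right replacement for
isometric extensions. We show first that no analytic class of distal extensions can
serve.

Let $T$ be a group, let $\Xi=([0,1]^{\mathbb N})^T$ carry the shift action, and put
$\Lambda=\Xi\times\Xi$. Every extension of metrizable flows is isomorphic to the
restriction of the first projection to a closed invariant subset of $\Lambda$. Call
a class of extensions \textit{analytic} if its members are, up to isomorphism, the
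extensions coded in this way by an analytic subset of the hyperspace of $\Lambda$.

\begin{thm}\label{analytic}
Let $T$ be a countable group, let $W$ be as in Theorem~\ref{main}, and let
$\mathscr C$ be an analytic class of distal extensions of metrizable flows. Then
there is a metrizable distal flow, with all orbit closures isomorphic to $(T,W)$,
which is covered by no tower each of whose steps is proximal or belongs to
$\mathscr C$.
\end{thm}

\begin{proof}
Let $(\varepsilon_n)$ be a base of closed entourages of $\Lambda$. For a compact
$R\subseteq\Lambda\times\Lambda$ put $D(R)=\emptyset$ if
$R\subseteq\varDelta_\Lambda$, and otherwise
\[
D(R)=R\cap\bigcap_n\cls\,T(R\cap\varepsilon_n).
\]
The map $D$ is monotone and $D(R)\subseteq R$. It is Borel, because countable
intersections and closures of countable unions are Borel operations on compact
sets. For such a derivative, the sets whose transfinite iterates reach $\emptyset$
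form a coanalytic set, and the number of iterations needed has a countable bound on
each analytic subset of it \cite[Theorems~34.10 and~35.23]{Kec}.

The relation $R_\varphi$ is a Borel function of the code of $\varphi$, so these
relations, for $\varphi\in\mathscr C$, form an analytic set. The iterates
$D^\nu(R_\varphi)$ agree with $Q^\nu_\varphi$ until the diagonal is reached, and by
Lemma~\ref{baire} it is reached. Hence all members of $\mathscr C$ are of one
countable class $\beta\ge1$, and Theorem~\ref{main}\,(1) applies.
\end{proof}

Beleznay and Foreman \cite{BF} showed that minimal distal flows need towers of
arbitrarily large countable \emph{height}. Theorem~\ref{analytic} says that, without
minimality, the complexity of the \emph{individual steps} cannot be bounded either,
whatever the height.

Next we determine the semigroups for which Furstenberg's theorem extends to all
distal semiflows.

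\begin{thm}\label{dichotomy}
For a countable semigroup $T$ with identity, the following are pairwise equivalent:
\begin{enumerate}
\item[$(1)$] Every compact group containing a dense homomorphic image of $T$ is finite.
\item[$(2)$] Every distal semiflow of $T$ is equicontinuous.
\item[$(3)$] Every metrizable distal semiflow of $T$ is covered by a tower of
equicontinuous and proximal extensions.
\end{enumerate}
\end{thm}

\begin{proof}
$(2)\Rightarrow(3)$ is clear. $(3)\Rightarrow(1)$ follows from Theorem~\ref{main},
since an infinite compact group has an infinite metrizable quotient.

$(1)\Rightarrow(2)$: Let $(T,X)$ be distal. By \cite[Theorem~1.13]{AD}, $T$ acts by
homeomorphisms, and the group $H$ that they generate acts distally. A closed
subsemigroup of a compact group is a subgroup. So $T$ has dense image in the Bohr
compactification of $H$, which is therefore finite. Let $N$ be the kernel of the
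map from $H$ to it. A finite-dimensional unitary representation of $N$ induces one
of $H$, and the latter is trivial on $N$. Thus all such representations of $N$ are
trivial, and so are all minimal equicontinuous $N$-flows. By \cite{E78} all minimal
distal $N$-flows are trivial. As $(N,X)$ is a union of these, $N$ acts trivially.
Hence $H$ is finite, and $(T,X)$ is equicontinuous.
\end{proof}

Enlarging the acting group does not restore the theorem either.

\begin{cor}
Let $T$ be a subsemigroup of a group $H$. Then neither $X_{\mathrm I}$ nor
$X_{\mathrm{II}}$ is a factor of a closed $T$-invariant subset of a minimal distal
$H$-flow.
\end{cor}

\begin{proof}
The tower of such an $H$-flow given by \cite{E78} is also a tower of equicontinuous
extensions for $T$.
\end{proof}

Our examples are built in infinite products, and we leave the following open.

\begin{que}
Is every distal homeomorphism of a finite-dimensional compact metric space covered
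by a tower of equicontinuous extensions?
\end{que}

We now describe the proof of Theorem~\ref{main}. A point of $X$ is a configuration
of rotating atoms in the Cantor set. An atom can split into a large cluster of
atoms which rotate at almost the same speed, and these can split again. A rule
restricting the order of the splittings keeps every limit configuration countable,
and this gives distality (\S\ref{sec3}). A single step of a tower cannot tell apart
all the states of a large cluster, while the dynamics can merge two such states
into the two different states of the original atom (\S\ref{sec4}). Consequently,
what a tower fails to see at one level it still fails to see at the next
(\S\ref{sec5}).

Three ingredients are borrowed. Building cocycles as limits of slowly varying
coboundaries goes back to Furstenberg \cite{F61}. The families in
Lemma~\ref{schreier} are a variant of the Schreier families of Alspach and Argyros
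\cite{AA}. Coanalytic ranks were brought into the study of distal flows in \cite{BF}.

\section{Slowly varying functions on a compact group}\label{sec2}

This section provides the functions that will drive the atoms.

\begin{no}
From now on $T$, $W$ and $\beta$ are as in Theorem~\ref{main}. Let $d$ be a
compatible metric on $W$, and let $G$ be the countable subgroup of $W$ generated by
the image of $T$. Note that $Tw$ is dense in $W$ for every $w\in W$.

Let $\Sp$ be the group of unit quaternions. For $s\in\Sp$ and a quaternion $a$,
write $s\cdot a=sas^{-1}$. This action is isometric, it is transitive on the pure
unit quaternions, and $|s\cdot a-s'\cdot a|\le2|s-s'|\,|a|$.
\end{no}

\begin{lem}\label{slow}
Let $F\subseteq G$ be finite, let $\kappa>0$, and let $\mathscr O$ be a finite
family of non-empty open subsets of $W$. Then there is a continuous
$\gamma\colon W\to\Sp$ such that $|\gamma(gw)-\gamma(w)|\le\kappa$ for all $g\in F$
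and $w\in W$, and $\gamma(O)$ is $\kappa$-dense in $\Sp$ for all $O\in\mathscr O$.
\end{lem}

\begin{proof}
Enlarge $F$ so that it is symmetric, contains the identity, and satisfies $FO=W$
for all $O\in\mathscr O$. Take a continuous surjection $h\colon[0,1]\to\Sp$ and an
integer $N$ such that $|a-b|\le2/N$ implies $|h(a)-h(b)|\le\kappa$.

As $W$ is infinite, there are $w_0,\dotsc,w_N$ with $w_i\notin F^Nw_j$ for
$i\ne j$. Choose continuous $\chi_i\colon W\to[0,1]$ with $\chi_i(w_i)=1$ and
$\chi_i=0$ on $F^Nw_j$ for all $j\ne i$. Put
\[
f(w)=\max\Big\{\tfrac{i-l}{N}\,\chi_i(gw)\ \Big|\ 0\le l\le i\le N,\ g\in F^l\Big\}.
\]
Then $f(w_j)=j/N$. Replacing $l$ by $l+1$ shows that $f(gw)\ge f(w)-1/N$ for
$g\in F$, and so $|f(gw)-f(w)|\le1/N$ by symmetry. Since each $w_j$ lies in $FO$,
the set $f(O)$ is $(2/N)$-dense in $[0,1]$. Thus $\gamma=h\circ f$ is as required.
\end{proof}

\begin{lem}\label{steer}
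There are continuous maps $\gamma_m\colon W\to\Sp$, $m\in\mathbb N$, such that:
\begin{enumerate}
\item[$(1)$] For each $g\in G$, the number
$o_m(g)=\sup_w|\gamma_m(gw)-\gamma_m(w)|$ is at most $4^{-m}$ for all large $m$.
\item[$(2)$] Given $w\in W$, integers $1\le n<n'$, and $s_m\in\Sp$ for $n<m\le n'$,
there is $t\in T$ with
\[
d(tw,w)<2^{-n}\quad\text{and}\quad|\gamma_m(tw)-s_m|\le2^{1-m}\quad(n<m\le n').
\]
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate $G$ and put $\delta_1=1/2$. Given $\delta_m$, obtain $\gamma_m$ from
Lemma~\ref{slow}, using the first $m$ elements of $G$, the number $\kappa=4^{-m}$,
and a finite cover of $W$ by open balls of radius $\delta_m/4$. Then choose
$0<\delta_{m+1}\le\delta_m/2$ such that $d(w,w')<\delta_{m+1}$ implies
$|\gamma_m(w)-\gamma_m(w')|\le2^{-m}$. Clearly (1) holds.

Every open ball of radius $\delta_m/2$ contains a member of the $m$-th cover. So
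every open ball of radius $\delta_m$ contains an open ball of radius $\delta_{m+1}$
on which $|\gamma_m-s_m|\le2^{1-m}$. Apply this for $m=n+1,\dotsc,n'$, starting
from the ball of radius $\delta_{n+1}$ about $w$. The last ball meets $Tw$, which
proves (2).
\end{proof}

\section{Two distal semiflows}\label{sec3}

In this section we construct $X_{\mathrm I}$ and $X_{\mathrm{II}}$, prove that they
are distal, and identify their orbit closures.

\subsection{Splitting of vertices}\label{sec3.1}

Let $C$ be the Cantor space of all subsets of $\mathbb N$, ordered
lexicographically: $u<v$ if the least element of their symmetric difference belongs
to $v$. Put $v|n=v\cap\{1,\dotsc,n\}$. Then $u\le v$ implies $u|n\le v|n$. The
\textit{cylinder} $[v]_n=\{v'\,|\,v'|n=v|n\}$ is a clopen order interval; we say
that it has \textit{level} $n$ and \textit{base} $v|n$. Finite sets $u\in C$ are
called \textit{vertices}. The \textit{cone} of a vertex $u$ is $[u]=[u]_{\max u}$,
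where $\max\emptyset=0$.

For a family $\cS$ of finite subsets of $\mathbb N$, let $\cS'$ consist of those
$E\in\cS$ with the following property: for every $j\ge1$ there is $n\ge\max E$ such
that $E\cup M\in\cS$ for all $j$-element sets $M\subseteq(n,\infty)$. Iterating,
with intersections at limit ordinals, we get families $\cS^{(\nu)}$.

\begin{lem}\label{schreier}
For every countable ordinal $\mu$ there is a family $\cS_\mu$ whose closure in $C$
consists of finite sets, and such that $\emptyset\in\cS_\mu^{(\mu)}$. For $\mu\ge1$
it contains all singletons.
\end{lem}

\begin{proof}
Put $\cS_0=\{\emptyset\}$. For $\mu\ge1$, list the smaller ordinals as
$\mu_1,\mu_2,\dotsc$, with repetitions allowed. Let $\cS_\mu$ consist of
$\emptyset$ and all sets $M\cup E$ such that
\[
1\le|M|\le\min M,\qquad E\subseteq(\max M,\infty),\qquad
E\in\cS_{\mu_i}\ \text{for some }i\le\min M.
\]
All singletons occur. Consider a convergent sequence of such sets. If
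$\min M\to\infty$, the limit is empty. Otherwise, along a subsequence, $\min M$ and
$i$ are constant and both parts converge, so the limit is finite by induction.

For $M$ and $i$ as above, induction on $\nu$ shows that
$M\cup E\in\cS_\mu^{(\nu)}$ whenever $E\in\cS_{\mu_i}^{(\nu)}$ and
$E\subseteq(\max M,\infty)$. In particular every $j$-element set
$M\subseteq(\max\{i,j\},\infty)$ belongs to $\cS_\mu^{(\mu_i)}$. Hence, for each
$\nu<\mu$, $\emptyset\in\cS_\mu^{(\nu)}$ implies $\emptyset\in\cS_\mu^{(\nu+1)}$.
This proves Lemma~\ref{schreier}.
\end{proof}

Fix $\cS=\cS_\beta$. For $k\in\mathbb N$ let $I_k=\{2^k,\dotsc,2^{k+1}-1\}$. To
\textit{split} a vertex $u$ \textit{with index} $k$, where $\max u<2^k$, is to
replace it by the $2^k$ vertices $u\cup\{m\}$, $m\in I_k$. These have disjoint cones
inside $[u]$. We give them the \textit{weight} $\rho(u\cup\{m\})=2^{-k}\rho(u)$,
starting from $\rho(\emptyset)=1$. Thus splitting preserves the total weight, and
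$\rho(u)\le2^{-|u|}$.

A \textit{refinement} of $u$ is a set $F$ obtained from $\{u\}$ by finitely many
successive splittings, each of one vertex, with strictly increasing indices. The set
$E$ of these indices is its \textit{index set}. We allow $F=\{u\}$, $E=\emptyset$.

\begin{defn}\label{states}
The \textit{states} are the pairs $(K,b)$ reached from $(\{\emptyset\},\emptyset)$
by finitely many \textit{moves} of the following kind.
\begin{quote}
Choose $u\in K$ with $u\le b$. Choose a refinement $F$ of $u$ whose index set is
non-empty, belongs to $\cS$, and lies above all indices used before. Pass to
$((K\setminus\{u\})\cup F,\ \max F)$.
\end{quote}
The vertices $v\in K$ with $v\le b$ are \textit{active}. A \textit{stack} is an
initial segment $\sigma$, possibly empty, of the set of active vertices of some
state $(K,b)$. By $\cK_\sigma$ we denote the family of all $K$ coming from such
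states. For $\sigma\ne\emptyset$ put $\sigma^-=\sigma\setminus\{\max\sigma\}$, so
that $\cK_\sigma\subseteq\cK_{\sigma^-}$.
\end{defn}

The vertices of $K$ have disjoint cones. Hence, after a move at $u$, the active
vertices are the vertices of $K$ below $u$, followed by those of $F$. The vertices
above $u$ can never be split again. This restriction has the following effect.

\begin{lem}\label{limit}
Let $(K_n,b_n)$ be a sequence of states. After passing to a subsequence, there are a
set $L$ of vertices and a point $v\in C$ such that:
\begin{enumerate}
\item[$(1)$] Every cylinder missing $v$ contains only finitely many points of $L$.
\item[$(2)$] Every cylinder disjoint from $L$ is disjoint from $K_n$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K|N=\{u|N\,|\,u\in K\}$. A splitting with index $k\ge N$ does not change this
set. For (2) it suffices that $K_n|N\subseteq L|N$ for each $N$ and all large $n$.

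For each $n$ choose a sequence of moves leading to $(K_n,b_n)$. From a given state
there are only finitely many moves with indices below a given bound. By a diagonal
argument we may therefore assume one of two cases.

\textit{Case A: there is an infinite sequence of moves, each initial part of which
is an initial part of the $n$-th sequence for all large $n$.} Let $L$ consist of all
vertices of the states along this infinite sequence. Then (2) holds. Let the $j$-th
move be made at $u_j$ and produce the refinement $F_j$. Fix $N$. For large $j$ all
vertices of $F_j$ lie in $[u_j]_N$. Since $u_{j+1}\le\max F_j$, we get
$u_{j+1}|N\le u_j|N$, so $u_j|N$ is eventually constant. Thus $u_j$ converges to
some $v\in C$, and $F_j\subseteq[v]_N$ for all large $j$. This gives (1).

\textit{Case B: all the sequences have a common initial part, leading to $(K,b)$,
and either they all stop there, or their next moves are made at one vertex $u$, with
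index sets $E_n$ such that $\max E_n\to\infty$ and $E_n\to E$ in $C$.} If they stop,
take $L=K$. Otherwise $E$ is finite by Lemma~\ref{schreier}, and we take the finite
set
\[
L=K\cup\Big\{u\cup a\ \Big|\ a\subseteq\textstyle\bigcup_{k\in E}I_k\Big\}.
\]
For large $n$ we have $E_n|N=E|N$, and all later moves have indices above $N$. So
$K_n|N\subseteq L|N$. Any $v$ satisfies (1). This proves Lemma~\ref{limit}.
\end{proof}

\subsection{The phase spaces}\label{sec3.2}

We treat both examples at once. Each has a group $V$ of values, and two values
$a_u^0\ne a_u^1$ for every weighted vertex $u$.
\begin{description}
\item[Case I.] $V$ is the additive group of pure quaternions,
$a_u^0=-\rho(u)\qi$, and $a_u^1=\rho(u)\qi$.
\item[Case II.] $V=\Sp$, $a_u^0=1$, and $a_u^1=\qi$.
\end{description}
In both cases the Euclidean metric on $V$ is bi-invariant, and $\Sp$ acts on $V$ by
isometric automorphisms. We write the group law of $V$ as a product, which in Case I
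means a sum. Products over vertices or over disjoint cylinders are taken in
increasing order.

For a vertex $u=\{m_1<\dotsb<m_r\}$ put
$\omega_u=\gamma_{m_1}\dotsm\gamma_{m_r}\colon W\to\Sp$, with $\omega_\emptyset=1$.
Let $\Omega$ be the compact metrizable space of all points $x=(w,(x_\Gamma))$, where
$w\in W$, $\Gamma$ runs over the cylinders, $x_\Gamma\in V$ and $|x_\Gamma|\le1$.
For $w\in W$, a refinement $K$ of $\emptyset$, and $\eta\in\{0,1\}^K$, let
$x(w,K,\eta)\in\Omega$ be the point with first coordinate $w$ and
\[
x_\Gamma=\prod_{u\in K\cap\Gamma}\omega_u(w)\cdot a_u^{\eta(u)}.
\]
For a stack $\sigma$ put
\[
X_\sigma=\cls\,\{x(w,K,\eta)\,|\,w\in W,\ K\in\cK_\sigma,\ \eta\in\{0,1\}^K\},
\qquad X=X_\emptyset.
\]
The space $X$ is $X_{\mathrm I}$ in Case I and $X_{\mathrm{II}}$ in Case II. Every
$x\in X$ obeys the \textit{product rule}: $x_\Gamma=\prod x_{\Gamma'}$ for each
finite partition of a cylinder $\Gamma$ into cylinders $\Gamma'$.

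For a cylinder $\Gamma$ with base $u$, put
$c_\Gamma(g,w)=\omega_u(gw)\omega_u(w)^{-1}$.

\begin{lem}\label{action}
The formula $g\,x(w,K,\eta)=x(gw,K,\eta)$ extends to an action of $G$ on $X$ by
homeomorphisms, and every $X_\sigma$ is invariant. If $x\in X$ has first coordinate
$w$ and $\Gamma$ has level $n$, then
\begin{gather}
(gx)_\Gamma=\lim_{N\to\infty}\ \prod_{\Gamma'\subseteq\Gamma\text{ of level }N}
c_{\Gamma'}(g,w)\cdot x_{\Gamma'},\label{e1}\\
|(gx)_\Gamma-c_\Gamma(g,w)\cdot x_\Gamma|\le r_n(g):=\sum_{m>n}2^mo_m(g).\label{e2}
\end{gather}
Moreover $r_n(g)\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Denote the product in \eqref{e1} by $\Phi_N(x)$. It is continuous in $x$. A cylinder
$\Gamma'$ of level $N$ with base $u$ is the union of two cylinders
$\Gamma_0<\Gamma_1$ of level $N+1$, with bases $u$ and $u\cup\{N+1\}$. We have
$c_{\Gamma_0}=c_{\Gamma'}$ and
\[
|c_{\Gamma_1}(g,w)-c_{\Gamma'}(g,w)|=|\gamma_{N+1}(gw)-\gamma_{N+1}(w)|\le o_{N+1}(g).
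\]
The product rule and the bi-invariance of the metric now give
$|\Phi_{N+1}-\Phi_N|\le2^{N+1}o_{N+1}(g)$. By Lemma~\ref{steer}\,(1) these bounds
are summable. So $\Phi_N$ converges uniformly on $X$, and its limit satisfies
\eqref{e2}.

If $x=x(w,K,\eta)$ and $N$ is large, each vertex of $K$ is the base of its cylinder
of level $N$, and so $\Phi_N(x)=x(gw,K,\eta)_\Gamma$. Thus \eqref{e1} is a
continuous extension of the given formula. The group law and the invariance of
$X_\sigma$ follow by density.
\end{proof}

We let $T$ act on $X$ through $G$.

Let $\sigma$ be a non-empty stack and $p=\max\sigma$. Every $K\in\cK_\sigma$ meets
the cone $[p]$ only in $p$. So for $x\in X_\sigma$ we have
$x_{[p]}=\omega_p(w)\cdot a_p^i$ for a unique $i\in\{0,1\}$, which depends
continuously on $x$. On the cylinders inside $[p]$, the coordinate of $x$ is this
value or the neutral element, according as the cylinder contains $p$ or not. By the
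product rule, changing $\eta(p)$ therefore extends to a continuous involution
\[
\tau_p\colon X_\sigma\to X_\sigma,
\]
which commutes with $G$ and has no fixed point.

\subsection{Distality and orbit closures}\label{sec3.3}

\begin{lem}\label{points}
For each $x\in X$ there are $L$ and $v$ as in Lemma~\ref{limit}\,$(1)$, and elements
$\xi_u\in V$ for $u\in L\setminus\{v\}$, such that
\[
(gx)_\Gamma=\prod_{u\in L\cap\Gamma}\omega_u(gw)\cdot\xi_u
\]
for all $g\in G$ and all cylinders $\Gamma$ missing $v$. Here $w$ is the first
coordinate of $x$.
\end{lem}

\begin{proof}
Write $x=\lim x(w_n,K_n,\eta_n)$ and apply Lemma~\ref{limit}. Then $x_\Gamma$ is
neutral for every cylinder disjoint from $L$. Each $u\in L\setminus\{v\}$ is
isolated in $L$. By the product rule, $x_\Gamma$ is the same for all small cylinders
containing $u$. Write this value as $\omega_u(w)\cdot\xi_u$ and apply \eqref{e1}.
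\end{proof}

Note that $L\cup\{v\}$ is closed and countable.

\begin{prop}\label{caseI}
In Case I, $(T,X)$ is distal and each orbit closure is isomorphic to $(T,W)$.
\end{prop}

\begin{proof}
Let $x\in X$. For every vertex $u$ and every $N\ge\max u$, the sum of $|x_\Gamma|$
over the cylinders $\Gamma\subseteq[u]$ of level $N$ is at most $2^{-|u|}$. Indeed,
this holds for the points $x(w,K,\eta)$ by the choice of weights, and it is a closed
condition. So $x$ defines a $V$-valued Borel measure on $C$ whose variation gives
mass at most $2^{-|u|}$ to $[u]$. In particular it has no atom at an infinite set.

By Lemma~\ref{points} this measure has countable support. It is therefore a sum of
atoms $\omega_u(w)\cdot\xi_u$ at vertices $u$, with $\sum|\xi_u|\le1$. Define a
continuous map $\Psi\colon W\to\Omega$ by
\[
\Psi(w')=\Big(w',\ \Big(\sum_{u\in\Gamma}\omega_u(w')\cdot\xi_u\Big)_\Gamma\Big).
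\]
By \eqref{e1} and dominated convergence, $gx=\Psi(gw)$ for all $g\in G$. Hence
$\Psi$ is an isomorphism of $(T,W)$ onto the orbit closure of $x$.

It follows that the orbit closure of any pair of points is a factor of $(T,W)$, and
so is minimal. If it meets the diagonal, it lies in the diagonal. Thus $(T,X)$ is
distal.
\end{proof}

\begin{prop}\label{caseII}
In Case II, $(T,X)$ is distal and each orbit closure is an isometric extension of
$(T,W)$.
\end{prop}

\begin{proof}
Suppose that $x,x'\in X$ have the same first coordinate, that $v$ is a point of a
cylinder $\Gamma$, and that $x$ and $x'$ agree on all subcylinders of $\Gamma$
missing $v$. We claim that, for all $g\in G$ and all $N$ with
$[v]_N\subseteq\Gamma$,
\begin{equation}\label{e3}
|(gx)_\Gamma-(gx')_\Gamma|=|x_\Gamma-x'_\Gamma|=|x_{[v]_N}-x'_{[v]_N}|.
\end{equation}
The second equality follows from the product rule and bi-invariance. By \eqref{e1},
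$gx$ and $gx'$ also agree on the subcylinders missing $v$. So the left side equals
$|(gx)_{[v]_N}-(gx')_{[v]_N}|$, which by \eqref{e2} is within $2r_N(g)$ of the right
side. Letting $N\to\infty$ proves the claim.

Now let $x\ne x'$ be any points of $X$. If their first coordinates differ, they are
not proximal. Otherwise let $D$ be the set of points of $C$ each of whose
neighbourhoods contains a cylinder on which $x$ and $x'$ differ. This set is closed,
and it is countable by Lemma~\ref{points}. By compactness and the product rule, $x$
and $x'$ agree on every cylinder disjoint from $D$. Hence $D$ is non-empty and has
an isolated point $v$. Choose a cylinder $\Gamma$ with $\Gamma\cap D=\{v\}$. Then
\eqref{e3} applies. Its common value is positive, for otherwise $x$ and $x'$ would
agree on all subcylinders of $\Gamma$, contrary to $v\in D$. Thus $x$ and $x'$ are
not proximal.

Finally, fix $x\in X$ and take $v$ from Lemma~\ref{points}. On the orbit closure of
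$x$, the coordinate at each cylinder missing $v$ is a continuous function of the
first coordinate. By \eqref{e3} with $\Gamma=C$, the function
$(y,y')\mapsto|y_C-y'_C|$ is an invariant metric on the fibres of this orbit closure
over $W$. This proves Proposition~\ref{caseII}.
\end{proof}

\section{Merging of clusters}\label{sec4}

This section contains the combinatorial part of the argument. For Case I we need a
theorem of Kleitman \cite{Kle}: a subset of $\{0,1\}^n$ of Hamming diameter at most
$2l<n$ has at most $\sum_{i\le l}\binom ni$ elements.

\begin{lem}\label{ramsey}
Let $u$ be a weighted vertex, $r\in\mathbb N$ and $0<\kappa<1$. Then the following
holds for all large $k$. For every colouring of $\{0,1\}^{I_k}$ with $r$ colours,
there are $\zeta^0,\zeta^1$ of the same colour and elements $s_m\in\Sp$,
$m\in I_k$, such that
\[
\Big|\prod_{m\in I_k}s_m\cdot a_{u\cup\{m\}}^{\zeta^i(m)}\ -\ a_u^i\Big|\le\kappa
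\qquad(i=0,1).
\]
The product is taken in the order of the vertices $u\cup\{m\}$.
\end{lem}

\begin{proof}
Case I. Some colour class contains at least the proportion $1/r$ of the cube. By
Kleitman's theorem and the law of large numbers, for large $k$ it contains two
points $\zeta^0,\zeta^1$ that differ in at least $(1-\kappa/2)2^k$ places. Put
$s_m=1$ if $\zeta^1(m)=1$, and $s_m=\qj$ otherwise. Since $\qj\cdot\qi=-\qi$, the
$m$-th term equals $2^{-k}a_u^i$ at every place where $\zeta^0$ and $\zeta^1$
differ. The remaining places cause a total error of at most $\kappa$.

Case II. Let $u\cup\{m_0\}$ be the first of the vertices $u\cup\{m\}$. If
$2^k-1>r$, there are distinct $m,m'\ne m_0$ such that the indicator $\zeta^0$ of
$\{m_0,m\}$ and the indicator $\zeta^1$ of $\{m_0,m'\}$ have the same colour. Choose
\[
s_{m_0}\cdot\qi=-\qj,\qquad s_m\cdot\qi=\qj,\qquad s_{m'}\cdot\qi=-\qk,
\]
and let the other $s$'s be $1$. The two products are $(-\qj)\qj=1$ and
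$(-\qj)(-\qk)=\qi$.
\end{proof}

\begin{no}\label{local}
Fix a state $(K,b)$ together with moves leading to it, a vertex $p\in K$, and
$\eta\in\{0,1\}^{K\setminus\{p\}}$. Refinements of $p$ will always have indices
above those used in these moves. For such a refinement $F$ and $\zeta\in\{0,1\}^F$,
write
\[
K_F=(K\setminus\{p\})\cup F,\qquad x(w;F,\zeta)=x(w,K_F,\eta\cup\zeta).
\]
\end{no}

\begin{lem}\label{merge}
Let $F$ be a refinement of $p$, and let $w\in W$, $r,n\in\mathbb N$ and
$U\in\cU_\Omega$. Then there is a refinement $F'$ of $p$, obtained by splitting each
vertex of $F$ once with indices above $n$, which has the following property. For
every colouring of $\{0,1\}^{F'}$ with $r$ colours, there are a map
$h\colon\{0,1\}^F\to\{0,1\}^{F'}$ with monochromatic image and an element $t\in T$
such that
\[
\big(x(tw;F',h(\zeta)),\ x(w;F,\zeta)\big)\in U\qquad\forall\zeta\in\{0,1\}^F.
\]
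\end{lem}

\begin{proof}
Choose $N$ above all elements of all vertices of $K_F$, and $0<\kappa<1$, such that
two points obeying the product rule are $U$-close as soon as their first coordinates
and their coordinates of level $N$ are within $4\kappa$. Increase $n$ so that it
exceeds $N$ and all indices used so far, $2^{2-n}\le\kappa$, and
\[
d(w',w)<2^{-n}\ \Longrightarrow\ |\omega_u(w')-\omega_u(w)|\le\kappa
\qquad\forall u\in K_F.
\]

Write $F=\{u_1,\dotsc,u_l\}$. Choose $n<k_1<\dotsb<k_l$ successively, so that
Lemma~\ref{ramsey} holds for $u_j$ and $k_j$ with $r^{c_j}$ colours, where $c_j$ is
the cardinality of $\prod_{j'<j}\{0,1\}^{I_{k_{j'}}}$. Split $u_j$ with index $k_j$
to obtain $F'$. Thus $\{0,1\}^{F'}=\prod_j\{0,1\}^{I_{k_j}}$.

Let a colouring be given. Colour each point of the last factor by the colouring that
it induces on the product of the preceding factors. Lemma~\ref{ramsey} gives
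$\zeta_l^0,\zeta_l^1$ inducing the same colouring there, together with elements
$s_m$, $m\in I_{k_l}$. Repeat with the induced colouring and the factors
$l-1,\dotsc,1$. We obtain pairs $\zeta_j^0,\zeta_j^1$ such that
\[
h(\zeta)=\big(\zeta_1^{\zeta(u_1)},\dotsc,\zeta_l^{\zeta(u_l)}\big)
\]
has a colour independent of $\zeta$, and elements $s_m$ for all $m$ in the disjoint
blocks $I_{k_j}$. Put $s_m=1$ for the other $m$ with $n<m<2^{k_l+1}$, and take $t$
from Lemma~\ref{steer}\,(2).

Let $u=u_j$ and $i=\zeta(u)$. Since $\omega_{u\cup\{m\}}=\omega_u\gamma_m$, the
coordinate of $x(tw;F',h(\zeta))$ at $[u]_N$ is
\[
\omega_u(tw)\cdot\prod_{m\in I_{k_j}}\gamma_m(tw)\cdot a_{u\cup\{m\}}^{\zeta_j^i(m)}.
\]
Replacing each $\gamma_m(tw)$ by $s_m$ changes this by at most
$\sum_{m>n}2^{2-m}\le\kappa$. Replacing the resulting product by $a_u^i$ costs at
most $\kappa$, and replacing $\omega_u(tw)$ by $\omega_u(w)$ costs at most
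$2\kappa$. So the coordinate is within $4\kappa$ of that of $x(w;F,\zeta)$. For
$u\in K\setminus\{p\}$ only the last error occurs, and all other coordinates of
level $N$ are neutral for both points. This proves Lemma~\ref{merge}.
\end{proof}

\section{No tower covers these semiflows}\label{sec5}

We now finish the proof of Theorem~\ref{main}. By Propositions~\ref{caseI} and
\ref{caseII}, only the assertions about towers remain.

Suppose that $(Z_\alpha)_{\alpha\le\theta}$ is a tower, that $Z\subseteq Z_\theta$
is closed and invariant, and that $\pi\colon Z\to X$ is an extension. Suppose that
each step is of class $\beta$ or, in Case II only, fibrewise equicontinuous. Let
$q_\alpha\colon Z\to Z_\alpha$ be the projection.

For a closed invariant set $A\subseteq Z$ and a non-empty stack $\sigma$ with
$p=\max\sigma$, put
\[
B_\alpha(A,\sigma)=\{z\in A\cap\pi^{-1}X_\sigma\ |\ \exists\,z'\in A\colon\
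q_\alpha z'=q_\alpha z,\ \ \pi z'=\tau_p\pi z\}.
\]
This set is closed and invariant. We call such a point $z'$ a \textit{partner} of
$z$.

\begin{prop}\label{induction}
For every $\alpha\le\theta$, every non-empty stack $\sigma$, and every closed
invariant $A\subseteq Z$ with $\pi A\supseteq X_{\sigma^-}$, we have
$\pi B_\alpha(A,\sigma)=X_\sigma$.
\end{prop}

\begin{proof}
We use induction on $\alpha$, for all $\sigma$ and $A$ at once. The case $\alpha=0$
holds because $Z_0$ is a point and $\tau_pX_\sigma=X_\sigma\subseteq\pi A$.

Let $\alpha$ be a limit ordinal and $x\in X_\sigma$. For $\alpha'<\alpha$, consider
the pairs in $A\times A$ that lie over $(x,\tau_px)$ and have equal images in
$Z_{\alpha'}$. They form a decreasing family of non-empty compact sets. A pair in
the intersection has equal images in the inverse limit $Z_\alpha$.

Now assume the statement for $\alpha<\theta$. Write $q=q_{\alpha+1}$, let
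$\varphi\colon Z_{\alpha+1}\to Z_\alpha$ be the step, and put $Q^\nu=Q^\nu_\varphi$.
Fix $\sigma$ and $A$, and put $p=\max\sigma$ and $B=B_{\alpha+1}(A,\sigma)$.

Take a state $(K,b)$ whose active vertices begin with $\sigma$, any
$\eta\in\{0,1\}^{K\setminus\{p\}}$, and any $w\in W$. In the notation of
\ref{local}, put
\[
x_i=x(w;\{p\},i)\qquad(i=0,1).
\]
Such points are dense in $X_\sigma$, and $\pi B$ is closed. So it suffices to prove
that $x_0,x_1\in\pi B$. We divide the argument into four steps.

\begin{step}\label{st1}
\textit{Let $F$ be a refinement of $p$ with index set $E\in\cS$. Then there are
points $z_\zeta\in A$, $\zeta\in\{0,1\}^F$, with $\pi z_\zeta=x(w;F,\zeta)$, all of
which have the same image under $q_\alpha$.}
\end{step}

Write $F=\{v_1<\dotsb<v_l\}$ and $\sigma_j=\sigma^-\cup\{v_1,\dotsc,v_j\}$. If
$E\ne\emptyset$, replacing $p$ by $F$ is a move, since $p$ is active. So whether or
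not $E$ is empty, each $\sigma_j$ is a stack and $K_F\in\cK_{\sigma_j}$. Define
\begin{equation}\label{e4}
A_0=A,\qquad A_j=B_\alpha(A_{j-1},\sigma_j).
\end{equation}
These closed invariant sets decrease. Applying the induction hypothesis
successively, we get $\pi A_j=X_{\sigma_j}$ for all $j\ge1$.

Fix one point $z\in A_l$ over $x(w;F,0)$. Given $\zeta$, start with $z$ and run
through $j=l,l-1,\dotsc,1$. At stage $j$ the current point lies in $A_j$. If
$\zeta(v_j)=1$, replace it by a partner in $A_{j-1}$; otherwise keep it. The image
under $q_\alpha$ never changes, and the final point $z_\zeta\in A$ lies over
$x(w;F,\zeta)$.

\begin{step}\label{st2}
\textit{Let $\nu$ be an ordinal, and let $F$ be a refinement of $p$ with index set
$E\in\cS^{(\nu)}$. Then there are points $z_\zeta\in A$, $\zeta\in\{0,1\}^F$, with}
\[
\pi z_\zeta=x(w;F,\zeta)\quad\textit{and}\quad(qz_\zeta,qz_{\zeta'})\in Q^\nu
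\qquad\forall\zeta,\zeta'.
\]
\end{step}

We use induction on $\nu$. The case $\nu=0$ is Step~\ref{st1}, and the limit case
follows by compactness. Let $E\in\cS^{(\nu+1)}$. Choose $n\ge\max E$ such that
$E\cup M\in\cS^{(\nu)}$ for all $M\subseteq(n,\infty)$ with $|M|=|F|$.

Let $\varepsilon\in\cU_{Z_{\alpha+1}}$ and $U\in\cU_\Omega$. Partition
$Z_{\alpha+1}$ into finitely many sets $Y_1,\dotsc,Y_r$ with
$Y_j\times Y_j\subseteq\varepsilon$, and take $F'$ from Lemma~\ref{merge}. The index
set of $F'$ belongs to $\cS^{(\nu)}$. So the statement for $\nu$ provides points
$\tilde z_\chi\in A$, $\chi\in\{0,1\}^{F'}$.

Colour $\chi$ by the cell of the partition that contains $q\tilde z_\chi$. Take $h$
and $t$ from Lemma~\ref{merge}, and put
$z_\zeta^{\varepsilon,U}=t\tilde z_{h(\zeta)}\in A$. Then
\[
\big(\pi z_\zeta^{\varepsilon,U},\ x(w;F,\zeta)\big)\in U,\qquad
\big(qz_\zeta^{\varepsilon,U},\ qz_{\zeta'}^{\varepsilon,U}\big)
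\in T(Q^\nu\cap\varepsilon)
\]
for all $\zeta,\zeta'$. Let $(z_\zeta)$ be a cluster point of this net of finite
families as $\varepsilon$ and $U$ shrink. Then $\pi z_\zeta=x(w;F,\zeta)$, and every
pair $(qz_\zeta,qz_{\zeta'})$ lies in $\cls\,T(Q^\nu\cap\varepsilon)$ for every
$\varepsilon$. This is the statement for $\nu+1$.

\begin{step}\label{st3}
\textit{If $\varphi$ is of class $\beta$, then $x_0,x_1\in\pi B$.}
\end{step}

Since $\emptyset\in\cS^{(\beta)}$, Step~\ref{st2} applies to $F=\{p\}$ with
$\nu=\beta$. It gives $z_0,z_1\in A$ over $x_0,x_1$ such that $qz_0$ and $qz_1$ are
proximal. Choose a net $(t_j)$ in $T$ such that
\[
t_jz_0\to z_0^*,\qquad t_jz_1\to z_1^*,\qquad t_jw\to w^*,\qquad qz_0^*=qz_1^*.
\]
Then $\pi z_i^*=x(w^*;\{p\},i)$. So $z_0^*$ and $z_1^*$ are partners of each other,
and both lie in $B$. The set $\pi B$ is closed and invariant, and $Tw^*$ is dense in
$W$. Hence $x_0,x_1\in\pi B$.

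\begin{step}\label{st4}
\textit{In Case II, if $\varphi$ is fibrewise equicontinuous, then
$x_0,x_1\in\pi B$.}
\end{step}

Let $\varepsilon\in\cU_{Z_{\alpha+1}}$ and $U\in\cU_\Omega$. Choose $N$, $\kappa$
and $n$ as at the beginning of the proof of Lemma~\ref{merge}, for $F=\{p\}$.

Make infinitely many moves, each consisting of a single splitting with index above
$n$. First split $p$, and afterwards always split the largest vertex produced by the
preceding move. These are moves, as $\cS$ contains all singletons. The new vertices
that are never split form a sequence $v_1<v_2<\dotsb$, and each
$\sigma_j=\sigma^-\cup\{v_1,\dotsc,v_j\}$ is a stack. Define $A_j$ by \eqref{e4}, so
that again $\pi A_j=X_{\sigma_j}$.

In any of these new states, use $\eta$ on $K\setminus\{p\}$, the label $1$ at $v_1$,
and the label $0$ at all other vertices. Since $a_u^0$ is neutral, the resulting
point $\tilde x$ with first coordinate $w$ does not depend on the state. Hence
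$\tilde x\in\bigcap_jX_{\sigma_j}$. By compactness there is $z\in\bigcap_jA_j$ over
$\tilde x$. For $j\ge2$ let $z_j\in A_{j-1}\subseteq A$ be a partner of $z$, lying
over $\tau_{v_j}\tilde x$.

All the points $qz_j$ lie in the single fibre $\varphi^{-1}(q_\alpha z)$. By
compactness and fibrewise equicontinuity, there are $2\le l<l'$ such that
\[
(tqz_l,\ tqz_{l'})\in\varepsilon\qquad\forall t\in T.
\]

Put $m_j=\max v_j$. Since $v_j$ is never split, $m_j$ belongs to no other $v_{j'}$.
Choose
\[
s_{m_1}\cdot\qi=-\qj,\qquad s_{m_l}\cdot\qi=\qj,\qquad s_{m_{l'}}\cdot\qi=-\qk,
\]
and put $s_m=1$ for all other $m$ with $n<m\le\max\{m_1,m_l,m_{l'}\}$. Take $t$ from
Lemma~\ref{steer}\,(2). For $j\in\{1,l,l'\}$ we then have
\[
|\omega_{v_j}(tw)-\omega_p(tw)s_{m_j}|\le\sum_{m>n}2^{1-m}\le\kappa/2.
\]
So the coordinates of $\pi tz_l$ and $\pi tz_{l'}$ at $[p]_N$ are within $4\kappa$
of
\[
\omega_p(w)\cdot\big((-\qj)\qj\big)=\omega_p(w)\cdot a_p^0
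\quad\text{and}\quad
\omega_p(w)\cdot\big((-\qj)(-\qk)\big)=\omega_p(w)\cdot a_p^1,
\]
respectively. The other coordinates of level $N$ are estimated as in
Lemma~\ref{merge}. Thus $\pi tz_l$ and $\pi tz_{l'}$ are $U$-close to $x_0$ and
$x_1$, respectively, while $qtz_l$ and $qtz_{l'}$ are $\varepsilon$-close to each
other. A cluster point of these pairs, as $\varepsilon$ and $U$ shrink, is a pair in
$A\times A$ over $(x_0,x_1)$ with equal images under $q$. Hence $x_0,x_1\in\pi B$.

Steps~\ref{st3} and \ref{st4} complete the induction, and
Proposition~\ref{induction} is proved.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Apply Proposition~\ref{induction} with $\alpha=\theta$, $A=Z$, and the stack
$\sigma=\{\emptyset\}$ of the initial state. Here $X_{\sigma^-}=X=\pi Z$ and
$X_\sigma\ne\emptyset$. We obtain $z,z'\in Z$ with $q_\theta z=q_\theta z'$ and
$\pi z'=\tau_\emptyset\pi z$. The first equality says that $z=z'$, so
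$\tau_\emptyset$ has a fixed point, which is impossible. Therefore no such tower
covers $X$. Together with Propositions~\ref{caseI} and \ref{caseII}, this proves
Theorem~\ref{main}.
\end{proof}

\end{document}
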